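\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\bP{\mathbf P}\def\bE{\mathbf E}\def\one{\mathbf 1}
\def\ep{\varepsilon}\def\de{\delta}
\def\sL{\mathscr L}\def\sF{\mathscr F}\def\sG{\mathscr G}\def\sH{\mathscr H}
\def\cE{\mathcal E}\def\sT{\mathsf T}
\def\la{\langle}\def\ra{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Diffusion approximation for the Boltzmann process]{Diffusion Approximation for the Boltzmann McKean--Vlasov SDE with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

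\begin{abstract}
We study the multi-scale McKean--Vlasov equation for the position and velocity of a molecule in a hard-sphere gas. We construct a generalized solution whose marginals are any given DiPerna--Lions solution of the Boltzmann equation. In the Navier--Stokes scaling we prove that the position converges weakly in $C([0,T];\TT^3)$ to the solution of $dX_t=u(t,X_t)dt+\sqrt{2D}\,dW_t$, where $u$ is the limiting Leray solution and $D$ is the self-diffusion coefficient. The result holds for every $T$, and also conditionally on the initial state. It needs only the natural bound on the initial relative entropy, with no smallness, regularity or preparation of the data. In the Euler scaling the limits are generalized incompressible flows, and they follow the fluid velocity when the data are well prepared and no energy is lost.
\end{abstract}

\keywords{Diffusion approximation; McKean--Vlasov equation; Boltzmann process; Renormalized solution; Leray solution; Poisson equation}
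\maketitle
\tableofcontents

\section{Introduction}

A diffusion approximation replaces a slow variable, driven by a large and rapidly oscillating velocity, by a diffusion process. Since Papanicolaou, Stroock and Varadhan \cite{PSV}, the usual route has been to solve a Poisson equation for the fast motion and then to identify a limiting martingale; see \cite{PV,RX}. Hong, Li and Sun \cite{HLS} followed this route for McKean--Vlasov systems. With their small parameter written as $\ep^2$, the basic case is
\begin{equation}\label{hls}
\left\{\begin{aligned}
dX_t&=\ep^{-1}K(X_t,\mathrm{Law}(X_t),Y_t)\,dt,\\
dY_t&=\ep^{-2}f(X_t,\mathrm{Law}(X_t),Y_t)\,dt+\ep^{-1}g(X_t,\mathrm{Law}(X_t),Y_t)\,dW_t,
\end{aligned}\right.
\end{equation}
with smooth coefficients and a contractive frozen equation. Convergence rates, and dependence on the law of the fast variable, are treated in \cite{BS,LWX}, again for regular coefficients.

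The motivating examples in \cite{HLS} come from kinetic theory, in particular from Funaki's work \cite{Fu} on the homogeneous Boltzmann equation. Once the position of the molecule is included, the Boltzmann model is itself a slow-fast system, and it lies outside the theory above. For hard spheres, put
\[
B=|(v-v_*)\cdot\omega|,\qquad v'=v-((v-v_*)\cdot\omega)\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\omega ,
\]
where $v,v_*\in\RR^3$ and $\omega\in\mathbb S^2$. The inhomogeneous form of Tanaka's equation \cite{Ta} on $\TT^3\times\RR^3$ is
\begin{equation}\label{sde}
\left\{\begin{aligned}
&dX_t=\de^{-1}V_t\,dt,\\
&dV_t=\int\Big[(v'-v)\one_{\{y\le(\ep\de)^{-1}B\,F(t,X_t,v_*)\}}\Big]_{v=V_{t-}}\mathcal N(dt,dv_*,d\omega,dy),\\
&\mathrm{Law}(X_t,V_t)=F(t,x,v)\,dx\,dv .
\end{aligned}\right.
\end{equation}
Here $\mathcal N$ is a Poisson measure with intensity $dt\,dv_*\,d\omega\,dy$, $y>0$, while $\ep$ and $\de$ are the Knudsen and Mach numbers. The density $F$ solves the Boltzmann equation
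\begin{equation}\label{boltz}
\partial_tF+\frac1\de\, v\cdot\nabla_xF=\frac1{\ep\de}\,Q(F,F),\qquad Q(F,F)=\iint(F'F'_*-FF_*)B\,d\omega\,dv_* .
\end{equation}
For $\de=\ep$ the scaling is that of \eqref{hls}. But the coefficient is now the value of the joint density at the position of the molecule, and the frozen nonlinear equation has a whole family of equilibria.

The behaviour of the marginals $F$ is well understood. DiPerna and Lions \cite{DL1,DL2} constructed global renormalized solutions for large data. The programme of Bardos, Golse and Levermore \cite{BGL}, completed by Golse and Saint-Raymond \cite{GS1,GS2} and on the torus by Levermore and Masmoudi \cite{LM}, shows that for $\de=\ep$ their bulk velocities converge along subsequences to Leray solutions of
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0 .
\end{equation}
These theorems do not describe trajectories. Indeed, the limit of $X_t$ is uniformly distributed at every time, whatever $u$ is.

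For trajectories, the closest earlier work is that of Costantini and Marra \cite{CM}. They obtained an ordinary differential equation in the hyperbolic scaling and a diffusion with Navier--Stokes drift in the parabolic scaling. Their result belongs to the smooth theory, in which $F$ is built around a regular fluid solution, as in \cite{DEL}. For a gas at equilibrium, Bodineau, Gallagher and Saint-Raymond \cite{BGS} derived Brownian motion from the hard-sphere dynamics itself. Solutions of equations of type \eqref{sde} have been constructed for mollified collisions \cite{ARS}, and for strong solutions $F$ under further conditions \cite{RS}. For a general renormalized solution, even the mean number of collisions is not known to be finite.

This paper proves the diffusion approximation in the generality of the DiPerna--Lions and Leray theories. The only assumption on the size of the data is that their relative entropy is $O(\de^2)$.
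\begin{itemize}
\item \textbf{Existence.} Every DiPerna--Lions solution is the flow of marginals of a process which, from any fixed time, follows \eqref{sde} for as long as its collisions do not accumulate.
\item \textbf{Navier--Stokes scaling, $\de=\ep$.} Whenever the bulk velocities converge to $u$, the position converges on every $[0,T]$ to the solution of
\[
dX_t=u(t,X_t)\,dt+\sqrt{2D}\,dW_t .
\]
The probability that collisions accumulate before time $T$ tends to zero.
\item \textbf{Euler scaling, $\ep\ll\de\ll1$.} The limits are generalized incompressible flows in the sense of Brenier \cite{Br}, with mean velocity $u$. For well-prepared data whose limit conserves energy, they solve $\dot X_t=u(t,X_t)$.
\end{itemize}
Thus stochastic Lagrangian paths of the kind studied in \cite{CI,ZZ}, with diffusivity $D$, describe the molecules even after a possible singularity of the fluid.

We outline the method. The entropy gives no pointwise bound on the collision rate, so we cannot apply It\^o's formula to the corrector along the nonlinear process. Instead we restart the process after each mean free time $h=\ep\de$. On one such interval we compare its law with that of a molecule in a gas at equilibrium. The main estimate, Lemma \ref{step}, says that the first-order term of the likelihood ratio describes this law up to $O(\de^2|\log\de|)$ in total variation. There are $T/h$ intervals, so these errors do not have a small sum. However, each affects a displacement of size about $\ep$, and $\ep h^{-1}\de^2|\log\de|\to0$.

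The drift then appears as the covariance of the likelihood ratio with the corrector martingale, an idea that goes back to Lebowitz and Rost \cite{LR}. The collision invariants identify it with $u$. Velocity averaging \cite{GLPS} allows us to evaluate this weakly convergent drift along the path.

Section 2 contains the assumptions and the statements. Section 3 treats the Poisson equation, the main estimate and tightness. The theorems are proved in Section 4, and three auxiliary lemmas in the Appendix. Constants $C$ may depend on $T$ and on the entropy bound, but not on $\ep$ or $\de$. Further dependence is shown by a subscript.

\section{Framework and main results}

Let $\TT^3=\RR^3/\mathbb Z^3$, $E=\TT^3\times\RR^3$, $z=(x,v)$ and $h=\ep\de$. Increments and derivatives of a path in $\TT^3$ are those of a continuous lift. Put
\[
M(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\quad \la\varphi\ra=\int\varphi M\,dv,\quad dm=M\,dx\,dv,\quad d\mu=BMM_*\,d\omega\,dv_*\,dv .
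\]
As usual, $\varphi_*,\varphi',\varphi_*'$ are the values of $\varphi$ at $v_*,v',v_*'$. The measure $\mu$ is invariant under $v\leftrightarrow v_*$ and under $(v,v_*)\leftrightarrow(v',v_*')$. We write $\|\cdot\|_p$ for the norm of $L^p(m)$, and $J_\eta$ for convolution in $x$ with a smooth probability density at scale $\eta$. Set
\[
Q^+(f,F)=\iint f'F_*'B\,d\omega\,dv_*,\qquad \Lambda_F=\iint F_*B\,d\omega\,dv_*,
\]
and $f^\sharp(t,x,v)=f(t,x+tv/\de,v)$. With $G=F/M$, the relative entropy is
\[
H(F)=\int\vartheta(G)\,dm,\qquad\vartheta(G)=G\log G-G+1 .
\]

For each probability density $F_0$ on $E$ with $H(F_0)<\infty$, the theory of \cite{DL1,DL2} provides a global renormalized solution of \eqref{boltz}; see \cite{BGL,LM} for the torus. We call it a \emph{DiPerna--Lions solution}. It has a Borel version such that each $F_t$ is a probability density and the following hold.
\begin{itemize}
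\item[(F1)] For a.e.\ $z$, the functions $Q^+(F,F)^\sharp(\cdot,z)$ and $(F\Lambda_F)^\sharp(\cdot,z)$ are locally integrable, and $F^\sharp(\cdot,z)$ is locally absolutely continuous with derivative $h^{-1}Q(F,F)^\sharp$.
\item[(F2)] $\de\,\partial_t\int F\,dv+\operatorname{div}_x\int vF\,dv=0$ in distributions.
\item[(F3)] With $\mathsf d=\sqrt{G'G_*'}-\sqrt{GG_*}$, we have for every $t$
\[
H(F_t)+\frac1h\int_0^t\!\!\int_{\TT^3}\!\int\mathsf d^2\,d\mu\,dx\,dr\le H(F_0).
\]
\end{itemize}

Next we describe the solution of the first two lines of \eqref{sde}, for a given $F$, before collisions accumulate. Fix $s<t$ and $z\in E$. A finite list $(\tau_i,v_i,\omega_i)_{i\le n}$ with $s<\tau_1<\dots<\tau_n<t$ determines a path $Z=(X,V)$ with $Z_s=z$. The position moves with velocity $V/\de$, and at time $\tau_i$ the molecule collides with parameters $(v_*,\omega)=(v_i,\omega_i)$. Give the lists of length $n\ge0$ the Lebesgue density
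\begin{equation}\label{density}
\exp\Big(-\frac1h\int_s^t\Lambda_F(r,Z_r)\,dr\Big)\prod_{i=1}^n\frac1h\,|(V_{\tau_i-}-v_i)\cdot\omega_i|\,F(\tau_i,X_{\tau_i},v_i).
\end{equation}
We denote the sum of these measures, and also its image on $C([s,t];\TT^3)$, by $\bP^F_{s,t}(z,\cdot)$. This is the law of the minimal jump process on the event that it survives until time $t$. Its total mass $|\bP^F_{s,t}(z)|$ is at most one. By \eqref{density}, $\bP^F_{s,t}$ is the concatenation of $\bP^F_{s,r}$ and $\bP^F_{r,t}$ for $s<r<t$.

\begin{definition}\label{def}
A \emph{Boltzmann process} associated with $F$ is a process $X$ in $\TT^3$ with locally absolutely continuous paths and the following properties.
\begin{itemize}
\item[(i)] For each $t\ge0$, $X$ is a.s.\ differentiable at $t$, and $Z_t=(X_t,V_t):=(X_t,\de\dot X_t)$ has density $F_t$.
\item[(ii)] Let $\sF_s$ be the completion of $\sigma(Z_0,X_r:r\le s)$. For all $s<t$,
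\[
\PP\big(X|_{[s,t]}\in\cdot\,\big|\,\sF_s\big)\ge\bP^F_{s,t}(Z_s,\cdot)\qquad\text{a.s.}
\]
\end{itemize}
\end{definition}

When the minimal process does not explode, (ii) is an equality, and $Z$ has the law of an ordinary solution of \eqref{sde}.

We consider a sequence of parameters $0<\ep\le\de\le1/2$ with $\de\to0$. For each of them, $F^\ep$ is a DiPerna--Lions solution and $X^\ep$ is any associated Boltzmann process. We use the following conditions.

\smallskip\noindent\textbf{A1.} \emph{There is $C_0<\infty$ such that $H(F_0^\ep)\le C_0\de^2$. The density $F_0^\ep$ has the same total momentum and energy as $M$.}

\smallskip\noindent\textbf{A2.} \emph{The fields $u^\ep=\de^{-1}\int vF^\ep dv$ converge in distributions to a field $u$.}

\smallskip\noindent\textbf{A3.} \emph{$\lim\de^{-2}H(F^\ep_0)=\frac12\|u(t)\|_{L^2(\TT^3)}^2$ for a.e.\ $t\le T$.}

\begin{remark}\label{cond}
(i) The constant $C_0$ is arbitrary. The normalization of momentum and energy is the customary choice of frame and units, and it plays no role in our estimates.

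(ii) Under \textbf{A1}, every sequence has a subsequence satisfying \textbf{A2}, and $u\in L^\infty_tL^2_x$ is divergence free; see Lemma \ref{fluct}. If $\de=\ep$, the main theorem of \cite{LM} says that $u$ belongs to Leray's class $L^\infty_tL^2_x\cap L^2_{t,\mathrm{loc}}H^1_x$ and solves \eqref{ns} weakly.

(iii) Condition \textbf{A3} is used only in Theorem \ref{euler}(ii). It describes well-prepared data whose limit conserves energy, as in the convergence to smooth Euler flows proved in \cite{SR}.
\end{remark}

\subsection{Main results}
The fast motion, frozen at $F=M$, has the generator
\[
\sL\varphi(v)=\iint(\varphi'-\varphi)BM_*\,d\omega\,dv_* .
\]
We define the corrector $\Phi:\RR^3\to\RR^3$ and the self-diffusion coefficient $D$ by
\begin{equation}\label{poisson}
-\sL\Phi=v,\qquad\la\Phi\ra=0,\qquad D=\tfrac13\la v\cdot\Phi\ra .
\end{equation}

\begin{theorem}\label{exist}
Every DiPerna--Lions solution has an associated Boltzmann process.
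\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{main}
Let $\de=\ep$, assume \textbf{A1} and \textbf{A2}, and let $T>0$.
\begin{itemize}
\item[(i)] The problem
\begin{equation}\label{limit}
dX_t=u(t,X_t)\,dt+\sqrt{2D}\,dW_t,\qquad X_t\text{ uniform on }\TT^3\text{ for all }t\le T,
\end{equation}
has a weak solution, unique in law, and $X^\ep$ converges to it weakly in $C([0,T];\TT^3)$.
\item[(ii)] Let $\Psi$ be bounded and continuous on $C([0,T];\TT^3)$, and put $\bar\Psi(x)=\EE[\Psi(X)|X_0=x]$. Then
\[
\EE\,\big|\EE[\Psi(X^\ep)\,|\,X_0^\ep,V^\ep_0]-\bar\Psi(X_0^\ep)\big|\to0 .
\]
\item[(iii)] $\int F_0^\ep(z)\,|\bP^{F^\ep}_{0,T}(z)|\,dz\to1$.
\end{itemize}
\end{theorem}

\begin{remark}
By (iii) and Definition \ref{def}, the law of $X^\ep$ on $[0,T]$ is asymptotic in total variation to that of the minimal process. So the theorem also describes the ordinary solution of the jump equation in the background $F^\ep$.

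Part (ii) contains Fick's law. Mark a molecule with probability $c_0(X_0^\ep)$. Then the density of marked molecules converges weakly to the bounded solution of $\partial_tc+u\cdot\nabla c=D\Delta c$ with $c(0)=c_0$.
\end{remark}

\begin{theorem}\label{euler}
Let $\ep/\de\to0$, assume \textbf{A1} and \textbf{A2}, and let $T>0$.
\begin{itemize}
\item[(i)] The sequence $X^\ep$ is tight in $C([0,T];\TT^3)$. Every limit $X$ has uniform marginals and absolutely continuous paths, and
\[
\EE\int_0^T|\dot X_t|^2dt<\infty,\qquad\EE[\dot X_t\,|\,X_t]=u(t,X_t)\quad\text{for a.e.\ }t .
\]
\item[(ii)] Under \textbf{A3}, every limit satisfies $X_t=X_0+\int_0^tu(r,X_r)\,dr$. If also $u\in L^1(0,T;W^{1,1})$, then $X^\ep$ converges weakly to the regular Lagrangian flow of $u$, started from a uniform point.
\end{itemize}
\end{theorem}

The proofs of Theorems \ref{exist}, \ref{main}(i)--(ii) and \ref{euler} use no property of $F^\ep$ beyond (F1)--(F3). Theorem \ref{main}(iii) also uses a known compactness estimate, stated in \eqref{ui}. We do not prove uniqueness or non-explosion for fixed $\ep$. Our comparison of path laws needs a kernel that is integrable in $\omega$, so it does not cover the Landau equation.

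\section{Poisson equation, a priori estimates and tightness}

In this section we assume \textbf{A1} and often omit the superscript $\ep$. We put
\[
\ell=|\log\de|,\qquad R=\de^{-1/10},\qquad\sT(y)=y\one_{\{|y|\le R\}} .
\]

\subsection{The Poisson equation}
We use the classical facts that $\sL$ generates a non-explosive jump process, reversible with respect to $M$, and that it has a spectral gap $\lambda>0$ in $L^2(M)$; see for instance \cite{LMT}. Its jump rate satisfies $\Lambda_M(v)\le C(1+|v|)$.

\begin{proposition}\label{corr}
Equation \eqref{poisson} has a solution that lies in $L^p(M)$ for every $p<\infty$. Moreover $D>0$ and
\begin{gather}
\int(\Phi'-\Phi)\otimes(\Phi'-\Phi)\,d\mu=2D\,\mathrm{Id},\label{var}\\
\int\varphi_*(\Phi'-\Phi)\,d\mu=\la v\varphi\ra\qquad\text{for }\varphi\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}.\label{drift}
\end{gather}
The kernel $K(v,v_*)=\int(\Phi'-\Phi)B\,d\omega$ belongs to $L^2(M\otimes M)$.
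\end{proposition}

\begin{proof}
The operator $\varphi\mapsto e^{t\sL}\varphi-\la\varphi\ra$ has norm at most $e^{-\lambda t}$ on $L^2(M)$ and at most $2$ on $L^\infty$. By interpolation it decays exponentially on $L^p(M)$ for $2\le p<\infty$. So we may take $\Phi=\int_0^\infty e^{t\sL}v\,dt$.

By the symmetry of $\mu$, the left side of \eqref{var} equals $-2\la\Phi\otimes\sL\Phi\ra=2\la\Phi\otimes v\ra$. This matrix is scalar by rotation invariance. It is positive because $\sL\Phi\ne0$. For $\varphi$ as in \eqref{drift} we have $\varphi'+\varphi_*'=\varphi+\varphi_*$, and hence
\[
\int\varphi_*(\Phi'-\Phi)\,d\mu=\int(\varphi_*'-\varphi_*)\Phi\,d\mu=-\int(\varphi'-\varphi)\Phi\,d\mu=-\la\Phi\,\sL\varphi\ra=\la v\varphi\ra .
\]
Finally, the Cauchy--Schwarz inequality and the symmetry of $\mu$ give $\iint|K|^2MM_*\le C\int|v-v_*||\Phi|^2d\mu<\infty$.
\end{proof}

The \emph{equilibrium process} is the process given by \eqref{density} with $F=M$. We write $\bP_{s,z}$ and $\bE_{s,z}$ when it starts from $z$ at time $s$, and $\bP_s$ and $\bE_s$ when it starts from its invariant law $m$. Its semigroup $S_\tau\varphi(z)=\bE_{0,z}\varphi(Z_\tau)$ contracts every $L^p(m)$ and commutes with $J_\eta$.

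Under $\bP_0$, the point $X_0$ is uniform and independent of the velocity path. That path determines $X_\tau-X_0$, whose $L^2$ norm is at most $C\tau/\de=C\ep\tau/h$. Therefore
\begin{equation}\label{freeze}
\|S_\tau\varphi-e^{(\tau/h)\sL}\varphi\|_1\le\bE_0|\varphi(X_\tau,V_\tau)-\varphi(X_0,V_\tau)|\le C\ep\,\frac\tau h\,\|\nabla_x\varphi\|_2 .
\end{equation}

\subsection{A priori estimates}
We split the density as
\[
G=1+\de g+q,\qquad g=\de^{-1}(G\wedge2-1),\qquad q=(G-2)_+ .
\]
Note that $|\de g|\le1$.

\begin{lemma}\label{entropy}
Uniformly in $t\ge0$,
\begin{gather}
\|g_t\|_2\le C,\qquad\int G_t\one_{\{G_t>2\}}dm\le C\de^2,\qquad\int|v|^2G_t\,dm\le C,\label{e1}\\
\int(1+|v|)(\de^2g_t^2+q_t)\,dm\le C\de^2\ell,\qquad\int|v|\one_{\{|v|>R\}}G_t\,dm\le C\de^2 .\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
By (F3), $H(F_t)\le C_0\de^2$. We have $(G-1)^2\le4\vartheta(G)$ for $G\le2$ and $G\le6\vartheta(G)$ for $G>2$, which gives the first two bounds. Young's inequality $G|v|^2/4\le\vartheta(G)+e^{|v|^2/4}$ gives the third, and also
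\[
\int_{|v|>\rho}(1+G_t)|v|^2dm\le C\de^2+Ce^{-\rho^2/8}.
\]
The choice $\rho=R$ proves the last bound in \eqref{e2}. For the remaining one, take $\rho=4\sqrt\ell$. Use \eqref{e1} on $\{|v|\le\rho\}$, and $\de^2g^2+q\le1+G$ on its complement.
\end{proof}

In particular $\|G_t-1\|_1\le C\de$. The event $\Gamma_s=\{G(s,Z_s)\le2\}$ belongs to $\sF_s$. Since $Z_s$ has law $G_s\,dm$,
\begin{equation}\label{good}
\PP(\Gamma_s^c)\le C\de^2,\qquad\EE\big[|\varphi(Z_s)|\one_{\Gamma_s}\big]\le2\|\varphi\|_1 .
\end{equation}

The next lemma collects standard properties of the fluctuations. We prove it in Section \ref{app1}.

\begin{lemma}\label{fluct}
\emph{(i)} Suppose that $g^\ep\to\bar g$ weakly-$*$ in $L^\infty(\RR_+;L^2(m))$ along a subsequence. Then $\bar g(t,x,\cdot)\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$ a.e. Along this subsequence $u^\ep\to\la v\bar g\ra$ in distributions, and the limit is divergence free.

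\emph{(ii)} Suppose that $\de=\ep$, or that \textbf{A2} and \textbf{A3} hold. Then, for every $\psi\in L^2(M)$,
\begin{equation}\label{compact}
\lim_{\eta\to0}\limsup_{\ep\to0}\int_0^T\|\la\psi g^\ep_t\ra-J_\eta\la\psi g^\ep_t\ra\|_1\,dt=0 .
\end{equation}
\end{lemma}

We turn to the main estimate. Fix an integer $j\ge1$ and an interval $[s,s+jh]$. For a function $f(t,x,v_*)$, define the sum over the collisions of the equilibrium process in this interval, and its compensator:
\[
N(f)=\sum_if(\tau_i,X_{\tau_i},v_i),\qquad
\bar N(f)=\frac1h\int_s^{s+jh}\!\!\iint f(t,X_t,v_*)\,|(V_t-v_*)\cdot\omega|\,M_*\,d\omega\,dv_*\,dt .
\]
For $f\ge0$ we have
\begin{equation}\label{moments}
\begin{aligned}
\bE_sN(f)=\bE_s\bar N(f)&\le\frac Ch\int_s^{s+jh}\!\!\int(1+|v|)f_t\,dm\,dt,\\
\bE_s\big(N(f)+\bar N(f)\big)^2&\le\frac{C_j}h\int_s^{s+jh}\!\!\int(1+|v|)f_t^2\,dm\,dt .
\end{aligned}
\end{equation}
The first line follows from stationarity. For the second, use $\bE_s(N(f)-\bar N(f))^2=\bE_s\bar N(f^2)$, and note that the inner integral in $\bar N(f)$ is at most $C(1+|V_t|)\|f(t,X_t,\cdot)\|_{L^2(M)}$.

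Put $I=N(g)-\bar N(g)$. By \eqref{e2} and \eqref{moments}, $\bE_sI^2\le C_j\ell$.

\begin{lemma}[Expansion over a mean free time]\label{step}
There is a function $r_s\ge0$ on $E$, with $\|r_s\|_1\le C_j\de^2\ell$, such that for every Borel function $\Psi$ of $X|_{[s,s+jh]}$ with $|\Psi|\le1$,
\begin{equation}\label{first}
\big|\EE[\Psi|\sF_s]-\bE_{s,Z_s}[(1+\de I)\Psi]\big|\le r_s(Z_s)\qquad\text{a.s.}
\end{equation}
Consequently
\begin{equation}\label{zeroth}
\EE\big|\EE[\Psi|\sF_s]-\bE_{s,Z_s}\Psi\big|\le C_j\de\ell .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{density}, the density of $\bP^F_{s,s+jh}(z,\cdot)$ with respect to $\bP_{s,z}$ is
\begin{equation}\label{lik}
\cE=e^{-\bar N(G-1)}\prod_iG(\tau_i,X_{\tau_i},v_i).
\end{equation}
Define
\[
\Sigma_1=\de\big(N(|g|)+\bar N(|g|)\big),\qquad\Sigma_2=N(q)+\bar N(q),\qquad\Sigma=\Sigma_1+\Sigma_2 .
\]
We claim that
\begin{equation}\label{pointwise}
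\big|\cE\one_{\{\Sigma\le1\}}-1-\de I\big|\le6\Sigma_1^2+3\Sigma_2 .
\end{equation}

Suppose first that $\Sigma\le1$. Expand \eqref{lik} in powers of $\bar N(G-1)$ and of the numbers $G(\tau_i,X_{\tau_i},v_i)-1$. The sum of their absolute values is at most $\Sigma$. Hence the terms of degree at least two contribute at most
\[
e^\Sigma-1-\Sigma\le\Sigma^2\le2\Sigma_1^2+2\Sigma_2 .
\]
The term of degree one is $\de I+N(q)-\bar N(q)$, which differs from $\de I$ by at most $\Sigma_2$. This gives \eqref{pointwise}.

If $\Sigma>1$, the left side of \eqref{pointwise} is at most $1+\Sigma_1$. This is at most $6\Sigma_1^2$ when $\Sigma_1>1/2$. Otherwise $\Sigma_2>1/2$, and it is at most $3\Sigma_2$. The claim is proved.

Let $r_s(z)=2\bE_{s,z}(6\Sigma_1^2+3\Sigma_2)$. By \eqref{e2} and \eqref{moments}, $\|r_s\|_1\le C_j\de^2\ell$. Let $\pi_z$ be the image of $\cE\one_{\{\Sigma\le1\}}\bP_{s,z}$ on path space. By \eqref{pointwise},
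\[
\big|\pi_z(\Psi)-\bE_{s,z}[(1+\de I)\Psi]\big|\le r_s(z)/2 .
\]
Since $\bE_{s,z}I=0$ for a.e.\ $z$, the mass of $\pi_z$ is at least $1-r_s(z)/2$. By Definition \ref{def}, the conditional law of the path given $\sF_s$ is a probability measure that dominates $\pi_{Z_s}$. Their difference is thus a positive measure of mass at most $r_s(Z_s)/2$. This proves \eqref{first}.

To obtain \eqref{zeroth}, use \eqref{first} and \eqref{good} on $\Gamma_s$, and the trivial bound $2$ on $\Gamma_s^c$.
\end{proof}

\subsection{Tightness}
Write
\[
t_k=kh,\qquad n_t=\lfloor t/h\rfloor,\qquad Z^k=Z_{t_k},\qquad\sG_k=\sF_{t_k},\qquad\chi_k=\one_{\Gamma_{t_k}} .
\]
We need the following averaging principle, proved in Section \ref{app3}.

\begin{lemma}\label{lln}
Let $\varphi_k:E\to\RR$ be deterministic functions, possibly depending on $\ep$, with $\la\varphi_k(x,\cdot)\ra=0$ and $\sup_{k,\ep}(\|\varphi_k\|_2+\|\nabla_x\varphi_k\|_2)<\infty$. Then, for each $t\le T$,
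\[
\EE\Big|h\sum_{k<n_t}\varphi_k(Z^k)\chi_k\Big|\to0 .
\]
\end{lemma}

Define the truncated and corrected increments
\[
\xi_k=\frac1h\int_{t_k}^{t_{k+1}}\sT(V_t)\,dt+\sT(\Phi(V_{t_{k+1}}))-\sT(\Phi(V_{t_k})).
\]
Then $|\xi_k|\le3R$. By Definition \ref{def}(i), $\xi_k$ is a.s.\ a Borel function of $X|_{[t_k,t_{k+1}]}$. The corrector terms telescope and $\ep/h=1/\de$, so \eqref{e2} gives
\begin{equation}\label{tele}
\EE\sup_{t\le T}\Big|X_t-X_0-\ep\sum_{k<n_t}\xi_k\Big|\le3\ep R+C\de .
\end{equation}

For the equilibrium process, let $\xi_k^0$ be the same expression without truncation. By \eqref{poisson}, it is the compensated sum of the jumps of $\Phi(V)$ on $[t_k,t_{k+1}]$, so it has mean zero. Since $v$ and $\Phi$ have all moments, so has $\xi^0_k$, and
\begin{equation}\label{trunc}
\|\xi_k-\xi_k^0\|_{L^2(\bP_{t_k})}\le CR^{-20}=C\de^2 .
\end{equation}
Take $I$ on the interval $[t_k,t_{k+1}]$. The covariance formula for compensated sums gives, for a.e.\ $z$,
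\begin{equation}\label{beta}
\beta_k(z):=\bE_{t_k,z}[I\xi_k^0]=\frac1h\int_{t_k}^{t_{k+1}}S_{t-t_k}b_t(z)\,dt,
\end{equation}
where
\[
b_t(x,v)=\int K(v,v_*)\,g(t,x,v_*)\,M_*\,dv_* .
\]
Proposition \ref{corr} and \eqref{e1} give $\|b_t\|_2+\|\beta_k\|_2\le C$. The matrix $a=\bE_{t_k,z}[\xi_k^0\otimes\xi_k^0]$ depends on $v$ only, and not on $k$, $\ep$ or $\de$. It lies in $L^2(M)$, and $\la a\ra=2D\,\mathrm{Id}$ by \eqref{var}.

Apply \eqref{first} to the components of $\xi_k/(3R)$ on $\Gamma_{t_k}$, and use $|\xi_k|\le3R$ on its complement. With \eqref{good} and \eqref{trunc}, we obtain
\begin{equation}\label{mean}
\EE\big|\EE[\xi_k|\sG_k]-\de\beta_k(Z^k)\chi_k\big|\le CR\de^2\ell .
\end{equation}
In particular $\EE|\EE[\xi_k|\sG_k]|^2\le3R\,\EE|\EE[\xi_k|\sG_k]|\le CR\de$. Applying \eqref{zeroth} to $\xi_k\otimes\xi_k/(9R^2)$, we then find
\begin{equation}\label{cov}
\EE\big|\operatorname{Cov}(\xi_k|\sG_k)-a(V_{t_k})\chi_k\big|\le CR^2\de\ell .
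\end{equation}

Let $A^\ep$ and $W^\ep$ be the continuous processes, affine on each $[t_k,t_{k+1}]$, with
\[
A^\ep_{t_n}=h\sum_{k<n}\beta_k(Z^k)\chi_k,\qquad W^\ep_{t_n}=\ep\sum_{k<n}\big(\xi_k-\EE[\xi_k|\sG_k]\big).
\]

\begin{proposition}\label{tight}
We have
\begin{gather}
\EE\sup_{t\le T}|X_t^\ep-X_0^\ep-A^\ep_t-W^\ep_t|\to0,\label{decomp}\\
\EE\int_0^T|\dot A_t^\ep|^2dt\le C,\qquad\EE\sup_{t\le T}|W^\ep_t|^2\le C\ep/\de .\label{bounds}
\end{gather}
If $\de=\ep$, then $W^\ep$ converges weakly to $\sqrt{2D}$ times a standard Brownian motion. If $\de=\ep$ or $\ep/\de\to0$, the triple $(X^\ep,A^\ep,W^\ep)$ is tight.
\end{proposition}

\begin{proof}
By \eqref{good}, $\EE|\beta_k(Z^k)\chi_k|^2\le C$. This gives the bound on $\dot A^\ep$, and hence the tightness of $A^\ep$. The bound on $W^\ep$ follows from \eqref{cov} and Doob's inequality.

The errors \eqref{mean}, multiplied by $\ep$ and summed over $k<n_T$, amount to at most $CR\de\ell\to0$. Interpolation changes $W^\ep$ by at most $6\ep R$. It changes $A^\ep$ by at most $h(\sum_{k\le n_T}|\beta_k(Z^k)\chi_k|^2)^{1/2}$, whose mean is $O(\sqrt h)$. Together with \eqref{tele}, this proves \eqref{decomp}.

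Let $\de=\ep$, so that $h=\ep^2$. By \eqref{good}, \eqref{cov} and Lemma \ref{lln}, applied to the entries of $a-\la a\ra$,
\[
\ep^2\sum_{k<n_t}\operatorname{Cov}(\xi_k|\sG_k)\to2Dt\,\mathrm{Id}\qquad\text{in }L^1(\PP).
\]
The martingale increments are bounded by $6\ep R\to0$. So the martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives the convergence of $W^\ep$. In both scalings, the tightness of $X^\ep$ follows from \eqref{decomp}.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{exist}}
The parameters are fixed here, and we take $\de=h=1$ to simplify the notation. By (F3) and Young's inequality, $\sup_t\int|v|^2F_t\,dz<\infty$. Hence $\Lambda_F$ is locally integrable, and so is $\Lambda_F^\sharp(\cdot,z)$ for a.e.\ $z$. By (F1) and Scheff\'e's lemma, $t\mapsto F_t^\sharp$ is continuous in $L^1(E)$. The same then holds for $t\mapsto F_t$.

\smallskip
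\textbf{Step 1: The minimal process lies below $F$.} Let $f_{s,t}$ be the density of $Z_t$ under $\int F_s(z)\bP^F_{s,t}(z,\cdot)\,dz$. Let $f^n_t$ be the contribution of the paths with at most $n$ collisions, and put $f^{-1}=0$. We decompose at the last collision and change variables $(v,v_*)\mapsto(v',v_*')$. This gives
\[
(f^{n}_t)^\sharp=F_s^\sharp\,e^{-\int_s^t\Lambda_F^\sharp}+\int_s^tQ^+(f^{n-1}_r,F_r)^\sharp\,e^{-\int_r^t\Lambda_F^\sharp}\,dr .
\]
By (F1), the same identity holds with $F$ in place of both $f^n$ and $f^{n-1}$. Induction on $n$ yields
\begin{equation}\label{below}
f_{s,t}\le F_t .
\end{equation}

\smallskip
\textbf{Step 2: Transport of the missing mass.} Fix $s<t$ and let $\pi=\int F_s(z)\bP^F_{s,t}(z,\cdot)\,dz$. For $r\in[s,t]$, the density $\pi_r$ of $Z_r$ under $\pi$ is at most $f_{s,r}$. Thus $\tilde F_r=F_r-\pi_r\ge0$. Put
\[
\tilde\rho=\int\tilde F\,dv,\qquad\tilde\jmath=\int v\tilde F\,dv .
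\]
The curve $\tilde\rho_r$ is weakly continuous and has constant mass. Since $\pi$ is carried by paths with $\dot X=V$, property (F2) gives $\partial_r\tilde\rho+\operatorname{div}\tilde\jmath=0$. Also $|\tilde\jmath|^2/\tilde\rho\le\int|v|^2\tilde F\,dv$.

The superposition principle \cite[Theorem 8.2.1]{AGS} states that such a curve is the family of marginals of a measure $\tilde\pi$ on integral curves of $\tilde\jmath/\tilde\rho$. It applies on the torus through an isometric embedding in Euclidean space.

Under $\tilde\pi$, attach to each path two vectors $v_s$ and $v_t$, drawn from the normalized densities $\tilde F_s(X_s,\cdot)$ and $\tilde F_t(X_t,\cdot)$. Under $\pi$, put $v_s=V_s$ and $v_t=V_t$. Then $\pi+\tilde\pi$ is a probability law for $(X,v_s,v_t)$ with three properties:
\begin{itemize}
\item $(X_s,v_s)$ and $(X_t,v_t)$ have densities $F_s$ and $F_t$;
\item $\EE|\dot X_r|^2\le\int|v|^2F_r\,dz$ for a.e.\ $r$;
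\item given $(X_s,v_s)=z$, the law of $(X,v_t)$ dominates that of $(X,V_t)$ under $\bP^F_{s,t}(z,\cdot)$.
\end{itemize}

\smallskip
\textbf{Step 3: Dyadic times.} Concatenate these conditional laws, in a Markov way, along the grid $2^{-n}\mathbb N$. Put $v_t=0$ at the other dyadic times. By the first two properties, the resulting laws of $(X,(v_t)_{t\text{ dyadic}})$ are tight. Let $\PP$ be a limit point. The bound on $\dot X$ passes to the limit by lower semicontinuity, and $(X_t,v_t)$ has density $F_t$ for dyadic $t$.

Let $s<t$ be dyadic. Let $\Theta\ge0$ be a bounded continuous function of $X|_{[0,s]}$ and of finitely many $v_r$ with $r\le s$. Let $\Psi\ge0$ be a bounded continuous function of $X|_{[s,t]}$. For large $n$, the third property and the concatenation rule for $\bP^F$ give
\begin{equation}\label{dyadic}
\EE[\Theta\Psi]\ge\EE\big[\Theta\,\bP^F_{s,t}((X_s,v_s),\Psi)\big].
\end{equation}
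For these $n$, the law of $(X_s,v_s)$ is always $F_s\,dz$. We may therefore approximate the bounded function $\bP^F_{s,t}(\cdot,\Psi)$ by continuous ones in $L^1(F_s\,dz)$. It follows that \eqref{dyadic} also holds under $\PP$.

\smallskip
\textbf{Step 4: All times.} For dyadic $s<s'$, inequality \eqref{dyadic} shows that $X$ is affine on $[s,s']$ with slope $v_s$ with probability at least
\[
\int F_s^\sharp\exp\Big(-\int_s^{s'}\Lambda_F^\sharp\,dr\Big)dz .
\]
This tends to $1$ when $s$ and $s'$ tend to a common limit. So, for each fixed $t$, the path is a.s.\ affine in a neighbourhood of $t$ in $[0,\infty)$. If $t$ is dyadic, its slope there is $v_t$. Approximating a general $t$ by dyadic times, we get Definition \ref{def}(i).

Now let $s<t$ be arbitrary, and choose dyadic $s_n\downarrow s$ and $s_n'\uparrow t$. Let $\Psi_n$ be $\Psi$ evaluated on the path $r\mapsto X_{(r\vee s_n)\wedge s_n'}$, and put $z_n(x,v)=(x+(s_n-s)v,v)$. Almost surely $Z_{s_n}=z_n(Z_s)$ for large $n$. By the concatenation rule,
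\[
\bP^F_{s_n,s_n'}(z_n(z),\Psi_n)\ge\bP^F_{s,t}\big(z,\Psi_n\one_{\{\text{no collision before }s_n\}}\big)\longrightarrow\bP^F_{s,t}(z,\Psi).
\]
Condition the inequality for $[s_n,s_n']$ on $\sF_s$, and let $n\to\infty$. Fatou's lemma gives Definition \ref{def}(ii). \qed

\subsection{Proof of Theorem \ref{main}}
We use the following uniqueness statement. It is of a known type \cite{Fi,LL}, and Section \ref{app2} gives the short proof.

\begin{lemma}\label{unique}
Let $u\in L^2([0,T]\times\TT^3)$ be divergence free. Let $X$ be a solution of \eqref{limit}, adapted to a filtration $(\sH_t)$ for which $W$ is a Brownian motion. Then the law of $X$ is determined by $u$ and $D$. Moreover $\EE[\Psi(X)|\sH_0]=\EE[\Psi(X)|X_0]$ for all bounded Borel $\Psi$.
\end{lemma}

For (i) and (ii), it is enough to show that every subsequence has a further subsequence along which they hold. By \eqref{e1} and Proposition \ref{tight}, we may assume that $g^\ep\to\bar g$ weakly-$*$, and that $(X^\ep,A^\ep,W^\ep)$ converges in law to $(X,A,\sqrt{2D}\,W)$. Then
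\[
X_t=X_0+A_t+\sqrt{2D}\,W_t .
\]
Each $X_t$ is uniform, because $\|G^\ep_t-1\|_1\to0$.

\smallskip
\textbf{Step 1: Averaging the drift.} Put $w^\ep(t,x)=\la b_t(x,\cdot)\ra$. We claim that, for fixed $\eta>0$ and $t\le T$,
\begin{equation}\label{replace}
\EE\Big|A^\ep_t-\int_0^tJ_\eta w^\ep(r,X^\ep_r)\,dr\Big|\le2\int_0^T\|b_r-J_\eta b_r\|_1\,dr+o(1).
\end{equation}
Up to $O(h)$ in $L^1(\PP)$, the variable $A^\ep_t$ equals $h\sum_{k<n_t}\beta_k(Z^k)\chi_k$. We make four replacements in this sum.

First, replace $\beta_k$ by $J_\eta\beta_k$. By \eqref{good} and \eqref{beta}, the cost is at most the first term on the right of \eqref{replace}.

Second, replace $J_\eta\beta_k$ by $\la J_\eta\beta_k\ra$. Since $\|\nabla_xJ_\eta\beta_k\|_2\le C_\eta$, Lemma \ref{lln} shows that the cost tends to zero.

Third, replace $\la J_\eta\beta_k\ra$ by $h^{-1}\int_{t_k}^{t_{k+1}}J_\eta w^\ep(r,\cdot)\,dr$. The semigroup $e^{\tau\sL}$ preserves $\la\cdot\ra$. So, by \eqref{freeze} and \eqref{good}, the cost is at most $C_\eta\ep$.

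Finally, remove $\chi_k$ and replace $X_{t_k}$ by $X_r$. The function $J_\eta w^\ep$ and its gradient are bounded by $C_\eta$, and $\EE|X_r-X_{t_k}|\le C\ep$. The cost is at most $C_\eta(\de^2+\ep)$. This proves \eqref{replace}.

\smallskip
\textbf{Step 2: The limiting drift.} The fields $w^\ep=\int g^\ep_*(\Phi'-\Phi)\,d\mu$ converge weakly-$*$ in $L^\infty_tL^2_x$. By Lemma \ref{fluct}(i) and \eqref{drift}, their limit is
\begin{equation}\label{wlimit}
\int\bar g_*(\Phi'-\Phi)\,d\mu=\la v\bar g\ra=u .
\end{equation}
For fixed $\eta$, the functionals $\gamma\mapsto\int_0^tJ_\eta w^\ep(r,\gamma_r)\,dr$ on path space are uniformly bounded and uniformly Lipschitz. By \eqref{wlimit} they converge pointwise, and hence uniformly on compact sets. So \eqref{replace} and Fatou's lemma give
\[
\EE\Big|A_t-\int_0^tJ_\eta u(r,X_r)\,dr\Big|\le2\limsup_{\ep\to0}\int_0^T\|b_r-J_\eta b_r\|_1\,dr .
\]
Approximate $K$ in $L^2(M\otimes M)$ by finite sums of products $\psi_1(v)\psi_2(v_*)$. Then \eqref{e1} and \eqref{compact} show that the right side tends to zero with $\eta$. Since $X_r$ is uniform,
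\[
\EE\int_0^T|J_\eta u-u|(r,X_r)\,dr=\|J_\eta u-u\|_{L^1([0,T]\times\TT^3)}\to0 .
\]
We conclude that
\begin{equation}\label{A}
A_t=\int_0^tu(r,X_r)\,dr .
\end{equation}

\smallskip
\textbf{Step 3: Proof of (i) and (ii).} Let $\Theta^\ep$ be any function of $Z_0^\ep$ with values in $[-1,1]$. Along a further subsequence, it converges in law jointly with the processes above, to some $\Theta$. Let $\sH_t=\sigma(\Theta,X_r,W_r:r\le t)$.

The sequence $(W^\ep_{t_k})$ is a $(\sG_k)$-martingale. It is bounded in $L^2$ on bounded time intervals, and its increments are at most $6\ep R$. The variable $\Theta^\ep$ and the paths of $X^\ep$ and $W^\ep$ up to time $s$ are $\sG_{n_s+1}$-measurable. Hence $W$ is an $(\sH_t)$-martingale. It has the law of a Brownian motion, so it is an $(\sH_t)$-Brownian motion by L\'evy's theorem. By \eqref{A}, $X$ solves \eqref{limit}. Lemma \ref{unique} now gives (i).

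For (ii), choose $\Theta^\ep$ to be the sign of $\EE[\Psi(X^\ep)|Z_0^\ep]-\bar\Psi(X^\ep_0)$. The quantity in (ii) then equals
\[
\EE\big[\Theta^\ep\big(\Psi(X^\ep)-\bar\Psi(X_0^\ep)\big)\big].
\]
The law of $X_0^\ep$ tends to $dx$ in total variation, so we may approximate $\bar\Psi$ in $L^1(dx)$ by continuous functions. The limit is therefore $\EE[\Theta(\Psi(X)-\bar\Psi(X_0))]$. It vanishes by Lemma \ref{unique}.

\smallskip
\textbf{Step 4: Proof of (iii).} We use the nonlinear compactness theorem of Golse and Saint-Raymond \cite[Sections 3 and 4]{GS2}, proved on the torus in \cite{LM}. It states that, under \textbf{A1} with $\de=\ep$ and for every $T'<\infty$, the family
\begin{equation}\label{ui}
(1+|v|)(\gamma^\ep)^2,\qquad\text{where }\gamma^\ep=\ep^{-1}\big(\sqrt{G^\ep}-1\big),
\end{equation}
is uniformly integrable on $[0,T']\times E$ for the measure $dt\,dm$.

Let $p(t)=\int f_{0,t}\,dz$ be the survival probability. It is nonincreasing, and we must show that $p(T)\to1$. We use the notation of Lemma \ref{step} with $j=1$. By \eqref{below},
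\[
p(s)-p(s+h)\le\int F_s(z)\big(1-|\bP^F_{s,s+h}(z)|\big)dz\le\kappa(s),
\]
where
\[
\kappa(s)=\int G_s\one_{\{G_s>2\}}dm+2(1-\bE_s\cE).
\]
Integration over $s\in[0,T]$ gives $h(p(h)-p(T))\le\int_0^T\kappa\,ds$. Also $1-p(h)\le\kappa(0)\le C\ep^2\ell$ by \eqref{pointwise}. It remains to show that $\ep^{-2}\int_0^T\kappa\,ds\to0$.

Let $\tilde\cE$ be given by \eqref{lik} with $1+\ep g$ in place of $G$. Regard $\tilde\cE$ and $\Sigma_1$ as processes in the right endpoint of the interval. Then $\tilde\cE$ is a local martingale, $\tilde\cE\le e^{\Sigma_1}$, and the jumps of $\Sigma_1$ are at most one. Stopped when $\Sigma_1$ first exceeds $1$, the process $\tilde\cE$ is a martingale bounded by $e^2$. Hence, at time $s+h$,
\[
\bE_s\big[\tilde\cE\one_{\{\Sigma_1\le1\}}\big]\ge1-e^2\,\bP_s(\Sigma_1>1).
\]
Since $\cE\ge\tilde\cE e^{-\bar N(q)}\ge\tilde\cE(1-\bar N(q))$, we get
\[
1-\bE_s\cE\le e^2\,\bP_s(\Sigma_1>1)+e\,\bE_s\bar N(q).
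\]

Fix $L\ge1$ and split $g$ at the level $|g|=L$. The variable $\bar N(1)$ has all moments, and so has $N(1)$ by the Burkholder--Davis--Gundy inequality. Their laws do not depend on $\ep$. Markov's inequality and \eqref{moments} give
\[
\bP_s(\Sigma_1>1)\le CL^4\ep^4+\frac{C\ep^2}h\int_s^{s+h}\!\!\int(1+|v|)g^2\one_{\{|g|>L\}}\,dm\,dt .
\]
We have $|g|\le3|\gamma^\ep|$ everywhere. On $\{G>2\}$ we have $q\le G\le12\ep^2(\gamma^\ep)^2$, and $g=1/\ep>L$ for small $\ep$. Therefore
\[
\ep^{-2}\int_0^T\kappa\,ds\le CL^4\ep^2+C\int_0^{T+1}\!\!\int(1+|v|)(\gamma^\ep)^2\one_{\{|\gamma^\ep|>L/3\}}\,dm\,dt .
\]
Let $\ep\to0$ and then $L\to\infty$. The uniform integrability of \eqref{ui} completes the proof. \qed

\subsection{Proof of Theorem \ref{euler}}
Proposition \ref{tight} gives tightness and $W^\ep\to0$. Pass to a subsequence along which $g^\ep$ converges weakly-$*$ and $(X^\ep,A^\ep)$ converges in law to $(X,A)$. Then $X=X_0+A$, and each $X_t$ is uniform. By \eqref{bounds} and lower semicontinuity, $\EE\int_0^T|\dot X_t|^2dt<\infty$.

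\smallskip
\textbf{Step 1: The mean velocity.} Let $\phi:[0,T]\times\TT^3\to\RR^3$ be smooth. For $t\in[t_k,t_{k+1}]$, the increment $X_t^\ep-X_{t_k}^\ep$ is $O(\ep)$ in $L^2(\PP)$. Hence
\[
\EE\int_0^T\phi(t,X_t^\ep)\cdot dA^\ep_t=h\sum_{k<n_T}\int\phi(t_k,x)\cdot\beta_k\;G_{t_k}\one_{\{G_{t_k}\le2\}}\,dm+o(1).
\]
We may replace $G\one_{\{G\le2\}}$ by $1$, because their difference has $L^2(m)$ norm $\de\|g\|_2\le C\de$. For $\tau\le h$, stationarity gives
\[
\int\phi(t_k,\cdot)\cdot S_\tau b_t\,dm=\bE_0\big[\phi(t_k,X_0)\cdot b_t(Z_\tau)\big]=\int\phi(t_k,x)\cdot w^\ep(t,x)\,dx+O(\ep).
\]
By \eqref{beta} and \eqref{wlimit}, the expectation above tends to $\iint\phi\cdot u\,dx\,dt$.

On the other hand, \eqref{bounds} and tightness show that Riemann sums approximate $\int_0^T\phi(t,X^\ep_t)\cdot dA^\ep_t$ in $L^1(\PP)$, uniformly in $\ep$. These sums are continuous functionals, bounded in $L^2(\PP)$. So the same expectation tends to $\EE\int_0^T\phi(t,X_t)\cdot\dot X_t\,dt$. Thus
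\[
\EE\int_0^T\phi(t,X_t)\cdot\big(\dot X_t-u(t,X_t)\big)\,dt=0
\]
for all smooth $\phi$. This proves (i).

\smallskip
\textbf{Step 2: Proof of (ii).} Under \textbf{A3}, Lemma \ref{fluct} gives \eqref{compact}. The derivation of \eqref{A} used the relation $\de=\ep$ only through \eqref{compact}. So \eqref{A} holds, and $X$ is an integral curve of $u$.

Suppose that $u\in L^1(0,T;W^{1,1})$ is divergence free. Then any law on its integral curves whose marginals have bounded densities is induced by the regular Lagrangian flow \cite{Am,AC}. This identifies the limit. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{fluct}}\label{app1}
The arguments follow \cite{BGL,GLPS,GS2}.

\smallskip
\textbf{Step 1: Proof of (i).} Let $\gamma=(\sqrt G-1)/\de$. We have $(\sqrt G-1)^2\le\vartheta(G)$ and $|g-2\gamma|\le C\vartheta(G)/\de$. So $\gamma$ is bounded in $L^\infty_tL^2(m)$ and converges weakly to $\bar g/2$. Next,
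\[
\gamma'+\gamma_*'-\gamma-\gamma_*=\mathsf d/\de-\de(\gamma'\gamma_*'-\gamma\gamma_*).
\]
By (F3), $\int_0^\infty\!\iint\mathsf d^2\,d\mu\,dx\,dt\le C_0h\de^2$. Also $\int|\gamma\gamma_*|\,d\mu\le C\la\gamma^2\ra$. Thus the right side tends to zero in $L^1(dt\,dx\,d\mu)$ on bounded time intervals. Hence $\bar g(t,x,\cdot)$ is a collision invariant, and so it lies in the stated span.

Finally, $u^\ep=\la vg\ra+\de^{-1}\la vq\ra$, and the last term is $O(\de\ell)$ in $L^\infty_tL^1_x$ by \eqref{e2}. Since $\la G\ra\to1$, property (F2) shows that the limit is divergence free.

\smallskip
\textbf{Step 2: Proof of (ii) when $\de=\ep$.} Put $f=\ep^{-1}(\sqrt{1+G}-\sqrt2)$. Then $|f|\le|\gamma|$, and $|g-2\sqrt2f|\le C\vartheta(G)/\ep$ is $O(\ep)$ in $L^\infty_tL^1(m)$. By \eqref{e1} and density, it suffices to prove \eqref{compact} for $f$, with $\psi$ bounded and compactly supported.

By (F1), along almost every characteristic,
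\[
(\ep\partial_t+v\cdot\nabla_x)f=\zeta:=\frac{Q(F,F)}{2\ep^2M\sqrt{1+G}} .
\]
Since $G'G_*'-GG_*=\mathsf d^2+2\sqrt{GG_*}\,\mathsf d$, we obtain
\[
\int_0^{T+1}\|\zeta_t\|_1\,dt\le\ep^{-2}\int_0^{T+1}\!\!\iint\big(\mathsf d^2+\sqrt{G_*}\,|\mathsf d|\big)\,d\mu\,dx\,dt\le C .
\]
Here we used the bound $C_0\ep^4$ on the integral of $\mathsf d^2$, and $\iint G_*\,d\mu\,dx\le C$.

Replace $f$ by zero outside $[0,T+1]$. For $\tau\in(0,1)$, put
\[
f^\tau(t,x,v)=\frac1\tau\int_0^\tau f(t+\ep s,x+sv,v)\,ds .
\]
The bound on $\zeta$ gives $\int_0^T\|f_t-f_t^\tau\|_1\,dt\le C\tau$. Take the Fourier transform in $(t,x)$, with dual variables $(\sigma,n)$. The map $f\mapsto f^\tau$ is multiplication by $\theta(\tau(\ep\sigma+n\cdot v))$, where $\theta(y)=(e^{iy}-1)/(iy)$. Since $\theta\in L^2(\RR)$, the Cauchy--Schwarz inequality in $v$ gives, for $n\ne0$,
\[
\big|\la\psi\widehat{f^\tau}\ra(\sigma,n)\big|^2\le\frac{C_\psi}{\tau|n|}\,\la|\hat f(\sigma,n,\cdot)|^2\ra .
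\]
Hence $\la\psi f^\tau\ra-J_\eta\la\psi f^\tau\ra$ has $L^2_{t,x}$ norm at most $C_\psi(\eta/\tau)^{1/2}$. The choice $\tau=\eta^{1/3}$ proves \eqref{compact}.

\smallskip
\textbf{Step 3: Proof of (ii) under A2 and A3.} Take any subsequence along which $g\to\bar g$ weakly-$*$, and put $\tilde g=g\one_{\{G\le1+\sqrt\de\}}$. On the discarded set $g\ge\de^{-1/2}$, so $\|g_t-\tilde g_t\|_1\le C\sqrt\de$. Hence $\tilde g\to\bar g$ weakly in $L^2(dt\,dm)$ on $[0,T]\times E$. Since $\vartheta''(G)=1/G$, we have $\de^2\tilde g^2\le2(1+\sqrt\de)\vartheta(G)$. Therefore
\[
\limsup\int_0^T\|\tilde g_t\|_2^2\,dt\le\int_0^T\|u(t)\|_{L^2}^2\,dt\le\int_0^T\|\bar g_t\|_2^2\,dt .
\]
So $\tilde g\to\bar g$ strongly. The sequence $g^\ep$ is thus relatively compact in $L^1(dt\,dm)$ on $[0,T]\times E$. This gives \eqref{compact} for bounded $\psi$, and then for all $\psi\in L^2(M)$ by \eqref{e1}. \qed

\subsection{Proof of Lemma \ref{unique}}\label{app2}
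Let $\Theta$ be bounded and $\sH_s$-measurable. Since $X_t$ is uniform, there are functions $c_t$, bounded by $\|\Theta\|_\infty$, with $\EE[\Theta\phi(X_t)]=\int c_t\phi\,dx$. They are weakly continuous in $t$. By It\^o's formula, for $t\ge s$,
\[
\partial_tc-D\Delta c=-\operatorname{div}(uc).
\]
A bounded weakly continuous solution is determined by $c_s$. Indeed, let $c$ be the difference of two such solutions. Since $uc\in L^2_{t,x}$, the theory of the heat equation gives $c\in L^2_tH^1_x\cap C_tL^2_x$ and
\[
\frac12\frac d{dt}\|c\|_{L^2}^2+D\|\nabla c\|^2_{L^2}=\int c\,u\cdot\nabla c\,dx=\frac12\int u\cdot\nabla(c^2)\,dx=0 .
\]
The last equality holds because $c^2\in H^1$ and $\operatorname{div}u=0$. So $c=0$.

Apply this successively on the intervals between times $0<s_1<\dots<s_n$, multiplying the weight by $\phi_i(X_{s_i})$ at time $s_i$. It follows that $\EE[\Theta\prod_i\phi_i(X_{s_i})]$, for bounded $\sH_0$-measurable $\Theta$, is determined by $u$, $D$, the bounded functions $\phi_i$ and $\EE[\Theta|X_0=\cdot\,]$. The choice $\Theta=1$ gives the first assertion. Comparing $\Theta$ with $\EE[\Theta|X_0]$ gives the second. \qed

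\subsection{The averaging principle}\label{app3}
We prove Lemma \ref{lln}. Let $\psi_k=\sT(\varphi_k)$, so that $|\psi_k|\le R$ and $\|\varphi_k-\psi_k\|_1\le C/R$. By \eqref{good},
\[
\EE|\varphi_k(Z^k)\chi_k-\psi_k(Z^k)|\le C/R+CR\de^2\to0 .
\]
It therefore suffices to treat $h\sum_{k<n_t}\psi_k(Z^k)$.

Fix $j\ge1$. The first $j$ terms contribute at most $jhR\to0$. For $k\ge j$, put
\[
\zeta_k=\psi_k(Z^k)-\EE[\psi_k(Z^k)|\sG_{k-j}] .
\]
These variables are bounded by $2R$, and they are orthogonal when their indices differ by at least $j$. Hence
\[
\EE\Big|h\sum_{j\le k<n_t}\zeta_k\Big|^2\le CjhR^2\to0 .
\]
By \eqref{zeroth} and \eqref{good},
\[
\EE\big|\EE[\psi_k(Z^k)|\sG_{k-j}]\big|\le2\|S_{jh}\varphi_k\|_1+C/R+C_jR\de\ell .
\]
Since $\la\varphi_k\ra=0$, the spectral gap and \eqref{freeze} give $\|S_{jh}\varphi_k\|_1\le Ce^{-\lambda j}+Cj\ep$. The upper limit of the expectation in the lemma is thus at most $Ce^{-\lambda j}$. Let $j\to\infty$. \qed

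\end{document}
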